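\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfe}{{S^{n-1}}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Kp}{\mathcal{K}^\infty_+}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Minkowski problem for the torsional rigidity of Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the first variation of the $k$-Hessian torsional rigidity is a weakly continuous measure on all convex bodies of $\R^n$, and we study the Minkowski problem for it when $2\le k\le n-1$. A density $\psi$ such that $\psi^{-1/(n+1)}$ is a support function is attained if and only if its barycenter is the origin. Minkowski's classical conditions alone are not sufficient, even for smooth, even and positive data. For $k=2$ the measure determines the body up to translation.
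\end{abstract}

\section{Introduction}

By a theorem of Minkowski, a finite measure on the unit sphere is the first variation of volume at some convex body exactly when its barycenter is the origin and it is not concentrated on a great subsphere. I will call these two requirements \emph{Minkowski's conditions}. Jerison discovered that analogous theorems hold for the Newton capacity \cite{J1} and for the first eigenvalue of the Laplacian \cite{J2}, and the theory was later extended to torsional rigidity \cite{CF} and to $p$-capacity \cite{CNSXYZ}. In all these cases the underlying equation is linear or quasilinear, and the first variation is a weighted surface area measure.

This paper concerns the fully nonlinear problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
S_k(D^2u)=1\quad&\text{in the interior of }\Omega\,,\\
u=0\quad&\text{on }\partial\Omega\,,
\end{array}\right.
\end{equation}
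where $\Omega\subset\R^n$ is a convex body and $S_k$ is the $k$-th elementary symmetric function of the eigenvalues. If $u_\Omega$ is the admissible solution, we set
$$
T_k(\Omega)=\int_\Omega|u_\Omega|\,dx\,,
$$
so that $T_k^{\,k}$ is the $k$-torsional rigidity $\tau_k$ of Salani \cite{S}. When $\Omega$ is smooth with positive curvature, the first variation of $T_k$ is $1/k$ times the \emph{$k$-torsional measure}
\begin{equation}\label{defmu}
d\mu_k(\Omega,\theta)=|Du_\Omega(Dh_\Omega(\theta))|^{k+1}\,S_{n-k}(D^2h_\Omega(\theta))\,d\theta\,,\qquad\theta\in\sfe\,,
\end{equation}
where $h_\Omega$ is the support function. The paper \cite{S} ends by posing the Minkowski problem for this measure, in the case $k=2$: which measures arise in this way, and do they determine $\Omega$?

The two extreme values of $k$ have been treated. For $k=1$ Minkowski's conditions are necessary and sufficient \cite{CF}. For $k=n$ the curvature factor in \eqref{defmu} disappears and one is prescribing the gradient image of $u_\Omega$; free boundary problems of this kind, with convex gradient image, were solved by Collins and Firester \cite{CoFi}. For intermediate $k$, Zhao and Zhao \cite{ZZ} computed the first variation at smooth bodies, and they state that every smooth positive density is attained up to a constant factor. That statement omits the necessary barycenter condition, and we shall see that for $k\geq2$ it fails for even densities too.

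The intermediate range presents three difficulties. First, \eqref{defmu} contains an area measure of order lower than $n-1$. As in the Christoffel--Minkowski problem, only one-sided variations are then available, and the classical variational method does not produce an equation (see \cite[Section 5.3]{HYZ}). Second, the factor $|Du_\Omega|^{k+1}$ depends on $\Omega$ nonlocally, and it may vanish or blow up at a nonsmooth body. Third, the convexity theory of \eqref{eq1} stops at $k=2$. In that case $\sqrt{-u_\Omega}$ is concave and a Brunn--Minkowski inequality holds, see \cite{MX,S} for $n=3$ and Li, Ma, Qiu and Salani \cite{LMQS} for $n\geq4$. For $k=3$ the sublevel sets of $u_\Omega$ need not be convex \cite[Theorem 1.6]{LMQS}.

\medskip
From now on $n\geq3$ and $2\le k\le n-1$. The first result gives a meaning to the problem for arbitrary convex bodies.

\begin{thm}\label{ThmMeasure}
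The map $\Omega\mapsto\mu_k(\Omega,\cdot)$ has a unique weakly continuous extension to all convex bodies. For every convex body $\Omega$ the measure $\mu_k(\Omega,\cdot)$ satisfies Minkowski's conditions, and for every nonempty compact convex set $L$
\begin{equation}\label{hadamard}
\lim_{t\to0^+}\frac{T_k(\Omega+tL)-T_k(\Omega)}{t}=\frac1k\int_\sfe h_L\,d\mu_k(\Omega,\cdot)\,.
\end{equation}
\end{thm}

Formula \eqref{defmu} survives almost everywhere. If $h_\Omega$ is differentiable at $\theta$, define the boundary slope
\begin{equation}\label{defrho}
\rho_\Omega(\theta)=\limsup_{x\to Dh_\Omega(\theta),\ x\in\operatorname{int}\Omega}\ \frac{|u_\Omega(x)|}{h_\Omega(\theta)-x\cdot\theta}\,.
\end{equation}
For a smooth body with positive curvature this is $|Du_\Omega(Dh_\Omega(\theta))|$.

\begin{thm}\label{ThmDensity}
For every convex body $\Omega$, the measure $\mu_k(\Omega,\cdot)$ is absolutely continuous with respect to the area measure of order $n-k$ of $\Omega$. Its absolutely continuous part with respect to $d\theta$ has density $\rho_\Omega^{\,k+1}S_{n-k}(D^2h_\Omega)$.
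\end{thm}

The main result of the paper is the following.

\begin{thm}\label{ThmMain}
Let $\psi$ be a positive function on $\sfe$ such that the $1$-homogeneous extension of $\psi^{-1/(n+1)}$ is convex. There exists a convex body $\Omega$ with
$$
\mu_k(\Omega,\cdot)=\psi\,d\theta
$$
if and only if $\int_\sfe\theta\,\psi(\theta)\,d\theta=0$. In that case $\rho_\Omega^{\,k+1}S_{n-k}(D^2h_\Omega)=\psi$ almost everywhere.
\end{thm}

Equivalently, let $G$ be a convex body containing the origin in its interior. The $(n+1)$-th power of its radial function is the density of a $k$-torsional measure if and only if the centroid of $G$ is the origin. No smoothness, symmetry or strict convexity is required, and the condition is the same for all $k$. It is the counterpart of the condition of Guan and Ma \cite{GM} for the Christoffel--Minkowski problem.

Some hypothesis beyond Minkowski's is unavoidable, in contrast with the case $k=1$.

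\begin{thm}\label{ThmObstruction}
Among the measures satisfying Minkowski's conditions, the $k$-torsional measures form a weakly closed and nowhere dense set. There are smooth, even, positive functions $\psi$ such that no multiple of $\psi\,d\theta$ is the $k$-torsional measure of a convex body.
\end{thm}

For $k=2$, the case asked about in \cite{S}, we also have uniqueness.

\begin{thm}\label{ThmUnique}
Two convex bodies with the same $2$-torsional measure are translates of each other.
\end{thm}

The solutions in Theorem \ref{ThmMain} are solutions in the sense of measures. I do not prove that they are smooth when $\psi$ is, nor that they are unique when $k\geq3$.

\medskip
As in \cite{S}, the basic tool is Minkowski addition. Here, however, we only use that adding a convex set increases $\mu_k$, which is true for every $k$ and gives Theorem \ref{ThmMeasure} quickly. For Theorem \ref{ThmMain} we minimize $\int h_K\,\psi$ at fixed $T_k(K)$. As usual under a convexity constraint (compare \cite{RC}), the minimizer satisfies only a variational inequality. We turn it into an equation by means of two ways of shrinking a body while keeping it convex. One takes the convex hull of a sublevel set of $u_\Omega$, and has speed $1/\rho_\Omega$. The other takes barycenters of probability measures with large enough covariance, and has speed $S_{n-k}(D^2h_\Omega)^{-1/(n-k)}$. A weighted geometric mean of the two speeds is the power $-1/(n+1)$ of the density of $\mu_k$, and this is where the hypothesis on $\psi$ comes from.

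Section 2 collects notation and preliminary facts. Sections 3 and 4 contain the proofs of Theorems \ref{ThmMeasure} and \ref{ThmDensity}. In Section 5 I construct the second shrinking, and in Section 6 I prove Theorem \ref{ThmMain}. Theorems \ref{ThmObstruction} and \ref{ThmUnique} are proved in Section 7, and Section 8 contains a final remark and some open problems.

\section{Preliminaries}

\subsection{Notation}
We put $j=n-k$, so that $1\le j\le n-2$, and we write $T$ for $T_k$ and $\mu_\Omega$ for $\mu_k(\Omega,\cdot)$. The class of compact convex sets with nonempty interior is $\K$, endowed with the Hausdorff distance $d_H$. The bodies with $C^\infty$ boundary and positive Gauss curvature form the dense subclass $\Kp$. The closed unit ball is $B$, and $|E|$ is the volume of $E$. Support functions are $1$-homogeneous functions on $\R^n$, and $\partial h$ denotes the subdifferential. Integrals with no domain indicated are taken over $\sfe$. For general facts on convex bodies see \cite{Sch}.

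\subsection{Hessian operators and the torsion function}
The set $\Gamma_k$ of symmetric matrices with $S_1,\dots,S_k>0$ is a convex cone containing the positive definite matrices. On it the matrix $S_k^{ab}(A)=\partial S_k/\partial A_{ab}$ is positive definite. A function is \emph{admissible} if its Hessian lies in $\Gamma_k$; admissible functions are subharmonic. For smooth $v$ the rows of $S_k^{ab}(D^2v)$ are divergence free. If $\Omega\in\Kp$, and $v$ vanishes on $\partial\Omega$ with outer normal derivative $q$, then
\begin{equation}\label{boundary}
S_k^{ab}(D^2v)\,\nu_a\nu_b=q^{k-1}S_{k-1}(\kappa)\quad\text{on }\partial\Omega\,,
\end{equation}
where $\kappa$ are the principal curvatures. The Gauss map $\nu$ carries $S_{k-1}(\kappa)\,dA$ to $S_j(D^2h_\Omega)\,d\theta$. We also recall that, for $1\le i\le n$,
\begin{equation}\label{invconc}
N\mapsto S_i(N^{-1})^{-1/i}\quad\text{is concave on positive definite matrices.}
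\end{equation}

For $\Omega\in\Kp$, problem \eqref{eq1} has a unique admissible solution $u_\Omega\in C^\infty(\Omega)$, smooth up to the boundary \cite{CNS}. We extend it by zero to $\R^n$.

\begin{lem}\label{LemHolder}
For $\Omega,\Omega'\in\Kp$ we have
$$
|u_\Omega(x)|\le C\dist(x,\partial\Omega)^{1/n},\qquad\sup|u_\Omega-u_{\Omega'}|\le C\,d_H(\Omega,\Omega')^{1/n},
$$
where $C$ depends only on $n$ and on a bound for the diameters.
\end{lem}
\begin{proof}
At a boundary point choose coordinates $(z,y)\in\R^{n-1}\times\R$ with $\Omega\subset\{y\geq0\}$. For $A$ large, $w=y^{1/n}(|z|^2-A)$ is negative and convex in the interior of $\Omega$. Each $k\times k$ principal minor of $D^2w$ involving $y$ is then at least $y^{k/n-2}$. Hence a multiple of $w$ is a subsolution, and the first inequality follows by comparison. It implies the second one outside $\operatorname{int}(\Omega\cap\Omega')$, and the maximum principle gives it inside.
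\end{proof}

Thus $\Omega\mapsto u_\Omega$ extends continuously to $\K$, with values in $C(\R^n)$. The following properties pass to the limit:
\begin{itemize}
\item $u_\Omega<0$ exactly in $\operatorname{int}\Omega$, and $u_{\Omega'}\le u_\Omega$ if $\Omega\subset\Omega'$;
\item $u_{\lambda\Omega+a}(\lambda x+a)=\lambda^2u_\Omega(x)$ for $\lambda>0$ and $a\in\R^n$;
\item if $U\subset\Omega$ is open, $w$ is smooth and convex, $S_k(D^2w)\geq1$ and $w\le u_\Omega$ on $\partial U$, then $w\le u_\Omega$ in $U$.
\end{itemize}
In particular $T$ is continuous, increasing, translation invariant and homogeneous of degree $n+2$ on $\K$.

The next formula is known (see \cite{BNST} and \cite[Lemma 3.1]{ZZ}); I include its short proof.

\begin{lem}\label{LemSmooth}
Along a smooth family of bodies in $\Kp$ we have $\dot T=\frac1k\int\dot h\,d\mu_\Omega$. In particular
\begin{equation}\label{pohozaev}
\int h_\Omega\,d\mu_\Omega=k(n+2)\,T(\Omega)\,,\qquad\int\theta\,d\mu_\Omega=0\,.
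\end{equation}
\end{lem}
\begin{proof}
The linearized operator $S_k^{ab}(D^2u)\partial_{ab}$ is uniformly elliptic, so $u$ depends smoothly on the parameter. We have $S_k^{ab}\dot u_{ab}=0$ and $S_k^{ab}u_{ab}=k$ in $\Omega$, while $\dot u=-\rho_\Omega\dot h$ on $\partial\Omega$. Green's formula and \eqref{boundary} give $k\int_\Omega\dot u\,dx=-\int\dot h\,d\mu_\Omega$. Dilations and translations give \eqref{pohozaev}.
\end{proof}

\subsection{Second derivatives of support functions and area measures}
Let $\Omega\in\K$ and $h=h_\Omega$. We call $\theta\in\sfe$ an \emph{Aleksandrov point} if there are $x_\theta\in\Omega$ and a symmetric matrix $W=W(\theta)\geq0$ such that $\partial h(\theta+\xi)=x_\theta+W\xi+o(|\xi|)$ as $\xi\to0$. Then $h$ has a second order Taylor expansion at $\theta$, with gradient $x_\theta$ and Hessian $D^2h(\theta)=W$. Almost every $\theta$ is an Aleksandrov point.

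At such a point, let $M$ be a matrix with $M-W$ positive definite. Taking $\xi=M^{-1}(x-x_\theta)$ in $x\cdot(\theta+\xi)\le h(\theta+\xi)$, we get
\begin{equation}\label{parab}
h(\theta)-x\cdot\theta\geq\tfrac12M^{-1}(x-x_\theta)\cdot(x-x_\theta)\quad\text{for }x\in\Omega\text{ near }x_\theta\,.
\end{equation}
Since $x_\theta$ is the only point of $\Omega$ where the left-hand side vanishes, there is $R$ such that
\begin{equation}\label{parab2}
|x-x_\theta|^2\le R\,(h(\theta)-x\cdot\theta)\quad\text{for all }x\in\Omega\,.
\end{equation}

The area measures $\sigma_i(\Omega,\cdot)$, $0\le i\le n-1$, are normalized to have density $S_i(D^2h)$ when $\Omega\in\Kp$. They are weakly continuous in $\Omega$. In general $S_i(W)$ is the density of their absolutely continuous part (see \cite{Hug}), and they have no atoms if $i\le n-2$.

We will need an integral formula for them. Let $\pi$ be the nearest point projection onto $\Omega$. It is the gradient of a convex function and is $1$-Lipschitz. So $Q=D\pi(y)$ exists for almost every $y$, and it is symmetric with eigenvalues $q_1,\dots,q_n\in[0,1]$. For a Borel set $\omega\subset\sfe$ let
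$$
P(\omega)=\Big\{y:\ 0<|y-\pi(y)|\le1\,,\ \frac{y-\pi(y)}{|y-\pi(y)|}\in\omega\Big\}\,.
$$
For $t>0$ the injective Lipschitz map $y\mapsto y+(t-1)\pi(y)$ carries $P(\omega)$ onto the corresponding set for $t\Omega$. By the local Steiner formula, this set has volume $\sum_it^i\sigma_i(\Omega,\omega)/(n-i)$. Comparing powers of $t$ in the area formula, we obtain
\begin{equation}\label{steiner}
\sigma_i(\Omega,\omega)=(n-i)\int_{P(\omega)}J_i\,dy\,,\qquad J_i=\sum_{\#I=i}\ \prod_{a\in I}q_a\prod_{a\notin I}(1-q_a)\,.
\end{equation}
Here $\sigma_0$ is the spherical Lebesgue measure.

\section{Proof of Theorem \ref{ThmMeasure}}
\begin{proof}
Let first $\Omega,L\in\Kp$. For each $\theta$, the translate $\Omega+Dh_L(\theta)$ is contained in $\Omega+L$, and the two bodies share the boundary point with normal $\theta$. By comparison $\rho_{\Omega+L}(\theta)\geq\rho_\Omega(\theta)$. Since also $D^2h_{\Omega+L}\geq D^2h_\Omega$, we have
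\begin{equation}\label{monotone}
\mu_{\Omega+L}\geq\mu_\Omega\,.
\end{equation}

Suppose that $rB\subset\Omega\subset RB$, $0\in L\subset RB$ and $0<t\le1$. Then $\Omega+tL\subset(1+tR/r)\Omega$. By \eqref{monotone} and \eqref{pohozaev}, the total variation of $\mu_{\Omega+tL}-\mu_\Omega$ is at most
$$
\frac1r\int h_\Omega\,d(\mu_{\Omega+tL}-\mu_\Omega)\le\frac{k(n+2)}{r}\big(T(\Omega+tL)-T(\Omega)\big)\le Ct\,,
$$
with $C=C(n,r,R)$. Integrating the formula of Lemma \ref{LemSmooth} in $t$, we get
\begin{equation}\label{taylor}
\Big|\,T(\Omega+tL)-T(\Omega)-\frac tk\int h_L\,d\mu_\Omega\Big|\le Ct^2\,.
\end{equation}

Now let $\Omega\in\K$, with the origin in its interior, and let $\Omega_i\in\Kp$ converge to $\Omega$. The measures $\mu_{\Omega_i}$ have bounded mass by \eqref{pohozaev}. As $T$ is continuous, any weak limit of a subsequence satisfies \eqref{taylor} in place of $\mu_\Omega$. This determines its integral against each $h_L$, and differences of such functions are dense in $C(\sfe)$. Hence $\mu_{\Omega_i}$ converges to a measure that depends only on $\Omega$, which we call $\mu_\Omega$. The extension is weakly continuous by a diagonal argument, and it is translation invariant and homogeneous of degree $n+1$. Relations \eqref{pohozaev}, \eqref{monotone} and \eqref{taylor} pass to the limit, and \eqref{hadamard} follows.

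It remains to see that $\mu_\Omega$ is not concentrated on a great subsphere. Let $e\in\sfe$, let $w_e$ be the width of $\Omega$ in direction $e$, and take $L=[-e,e]$. By comparison $|u_{\Omega+tL}(x)|\geq\max_{|\tau|\le t}|u_\Omega(x+\tau e)|$. On each line parallel to $e$ this lengthens every nonempty superlevel set of $|u_\Omega|$ by at least $2t$. Thus the integral over the line increases by at least $2t\max|u_\Omega|$, while its original value is at most $w_e\max|u_\Omega|$. By \eqref{hadamard},
\begin{equation}\label{width}
\int|\theta\cdot e|\,d\mu_\Omega\geq\frac{2k\,T(\Omega)}{w_e}>0\,.\qedhere
\end{equation}
\end{proof}

We denote by $\D(\Omega)$ the set of $\varphi\in C(\sfe)$ such that $h_\Omega+t\varphi$ is the support function of a nonempty compact convex set for some $t>0$, and hence for all smaller $t$. This set is a convex cone, it contains every support function, and it is closed under taking maxima. If $h_\Omega+t_0\varphi=h_L$, then $h_\Omega+t\varphi$ is the support function of $\Omega_t=(1-t/t_0)\Omega+(t/t_0)L$. By \eqref{hadamard}, \eqref{pohozaev} and homogeneity,
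\begin{equation}\label{direction}
\frac{d}{dt}T(\Omega_t)\Big|_{t=0^+}=\frac1k\int\varphi\,d\mu_\Omega\qquad\text{for }\varphi\in\D(\Omega)\,.
\end{equation}

\section{Proof of Theorem \ref{ThmDensity}}

For $\Omega\in\K$ and $0<s<\max|u_\Omega|$ we set
$$
L_s=\operatorname{conv}\{u_\Omega\le-s\}\,,\qquad\gamma_s=\frac{h_\Omega-h_{L_s}}{s}>0\,.
$$
Then $-\gamma_s\in\D(\Omega)$, and $L_s\to\Omega$ as $s\to0$. We first identify the limit of $\gamma_s$.

\begin{lem}\label{LemSlope}
At every Aleksandrov point, $\lim_{s\to0}1/\gamma_s(\theta)=\rho_\Omega(\theta)<\infty$.
\end{lem}
\begin{proof}
Write $y=h_\Omega(\theta)-x\cdot\theta$, let $z$ be the projection of $x-x_\theta$ on $\theta^\perp$, and put $d=s\gamma_s(\theta)$. On the cap $\Omega\cap\{y\le d\}$ we have $u_\Omega\geq-s$. With $R$ as in \eqref{parab2} and $\eta=(R^{k-1}d)^{1/k}$, consider
$$
w=-\frac{y}{\gamma_s(\theta)}+\eta\Big(\frac{|z|^2}{R}-y\Big)+\frac\eta d\,y(y-d)\,.
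$$
This function is convex and $S_k(D^2w)\geq1$. In the cap it is nonpositive, and it is at most $-s$ where $y=d$. By comparison, $|u_\Omega|\le-w\le(1/\gamma_s(\theta)+2\eta)\,y$ in the cap. Hence $\rho_\Omega(\theta)\le1/\gamma_s(\theta)+2\eta$, and $\eta\to0$ as $s\to0$.

Conversely, choose $x_s$ with
\begin{equation}\label{contact}
u_\Omega(x_s)\le-s\,,\qquad x_s\cdot\theta=h_{L_s}(\theta)\,.
\end{equation}
Then $x_s\to x_\theta$ by \eqref{parab2}, and the quotient in \eqref{defrho} is at least $1/\gamma_s(\theta)$ at $x_s$.
\end{proof}

The upper bound for $\mu_\Omega$ rests on the next lemma, a boundary version of the comparison principle for Hessian measures \cite{TW}.

\begin{lem}\label{LemFlux}
Let $\Omega\in\Kp$ and $s>0$. Let $L\subset\operatorname{int}\Omega$ be a nonempty compact convex set containing $\{u_\Omega\le-s\}$, and put $\gamma=(h_\Omega-h_L)/s$. Then
$$
\int\big(\rho_\Omega^{\,k}-\gamma^{-k}\big)_+\,d\sigma_j(\Omega,\cdot)\le k\,|\Omega\setminus L|\,.
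$$
\end{lem}
\begin{proof}
Enlarging $L$ slightly, we may assume $L\in\Kp$. Write $u=u_\Omega$ and $\rho=\rho_\Omega$. The function
$$
w(x)=\max_{\theta\in\sfe}\frac{x\cdot\theta-h_\Omega(\theta)}{\gamma(\theta)}
$$
is convex and equals $-ts$ on the boundary of $(1-t)\Omega+tL$, for $0\le t\le1$. These boundaries foliate the closed ring between $\partial\Omega$ and $\partial L$ smoothly. So $w$ is smooth on the ring, and $|Dw|=1/\gamma(\nu)$ on $\partial\Omega$.

The difference $v=w-u$ vanishes on $\partial\Omega$ and is nonpositive on $\partial L$. The matrix $A^{ab}=\int_0^1S_k^{ab}(D^2u+tD^2v)\,dt$ is positive semidefinite and divergence free, and
$$
\operatorname{div}(A\,Dv)=S_k(D^2w)-S_k(D^2u)\geq-1\,.
$$
Multiplying by $\min\{v_+/\eps,1\}$ and integrating over the ring, we get
$$
\frac1\eps\int_{\{0<v<\eps\}}A\,Dv\cdot Dv\,dx\le|\Omega\setminus L|\,.
$$
Near a point of $\partial\Omega$ where $\rho>1/\gamma$, the set $\{0<v<\eps\}$ is a layer of thickness $(1+o(1))\eps/(\rho-1/\gamma)$. Since the integrand is nonnegative everywhere, letting $\eps\to0$ gives
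$$
\int_{\partial\Omega}(\rho-1/\gamma)_+\,A\nu\cdot\nu\,dA\le|\Omega\setminus L|\,.
$$
By \eqref{boundary}, $(\rho-1/\gamma)\,A\nu\cdot\nu=\frac1k(\rho^k-\gamma^{-k})S_{k-1}(\kappa)$.
\end{proof}

\begin{lem}\label{LemUpper}
For every $\Omega\in\K$ there is $C$ such that, for all Borel sets $E\subset\sfe$, all $M\geq1$ and $0<s<\max|u_\Omega|$,
\begin{equation}\label{upper}
\mu_\Omega(E)\le\int_E\min\{M,1/\gamma_s\}^{k+1}d\sigma_j(\Omega,\cdot)+CM^{-\frac1{n-1}}+2kM\,|\Omega\setminus L_s|\,.
\end{equation}
In particular
\begin{equation}\label{tight}
\limsup_{s\to0}\mu_\Omega(\{\gamma_s>N\})\le N^{-k-1}\sigma_j(\Omega,\sfe)\qquad\text{for every }N>0\,.
\end{equation}
\end{lem}
\begin{proof}
Let $\Omega_i\in\Kp$ converge to $\Omega$ and write $\rho_i=\rho_{\Omega_i}$. The constants below do not depend on $i$. For small $\delta$, apply Lemma \ref{LemFlux} to $\Omega_i$ with $L=\{x\in\Omega_i:\dist(x,\partial\Omega_i)\geq\delta\}$ and with level $C\delta^{1/n}$, as Lemma \ref{LemHolder} allows. Then $1/\gamma\le C\delta^{1/n-1}$ and $|\Omega_i\setminus L|\le C\delta$. Choosing $\delta$ so that $M=2C\delta^{1/n-1}$, we get for large $M$
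$$
\int_{\{\rho_i>M\}}\rho_i^k\,d\sigma_j(\Omega_i,\cdot)\le CM^{-\frac{n}{n-1}}\,.
$$
Summing over the dyadic ranges $2^lM<\rho_i\le2^{l+1}M$ gives $\mu_{\Omega_i}(\{\rho_i>M\})\le CM^{-1/(n-1)}$. After enlarging $C$, this holds for all $M\geq1$.

Next, if $s'>s$ and $i$ is large, then $\{u_{\Omega_i}\le-s'\}\subset L_s\subset\operatorname{int}\Omega_i$. So Lemma \ref{LemFlux} applies with $\gamma=(h_{\Omega_i}-h_{L_s})/s'$. Pointwise we have
$$
\rho_i^{k+1}\le\min\{M,1/\gamma\}^{k+1}+\rho_i^{k+1}\mathbf 1_{\{\rho_i>M\}}+2M(\rho_i^k-\gamma^{-k})_+\,.
$$
Multiply by a continuous function with values in $[0,1]$ and integrate against $\sigma_j(\Omega_i,\cdot)$. Letting $i\to\infty$ and then $s'\to s$, we obtain \eqref{upper} with that function in place of the indicator of $E$. Borel sets follow by regularity of measures. For \eqref{tight}, let $s\to0$ and then $M\to\infty$.
\end{proof}

For the lower bound we use only that the solutions are subharmonic.

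\begin{lem}\label{LemBarrier}
Let $\theta\in\sfe$, $r,s>0$, and let $c,c'\in\R^n$ satisfy $(c-c')\cdot\theta>0$. Put
$$
d=(c-c')\cdot\theta+\frac2r|c-c'|^2
$$
and assume $75nd<r$. Let $v\le0$ be smooth and subharmonic on $c+rB$, with $v(c+r\theta)=0$ and $v\le-s$ on $(c+rB)\cap(c'+rB)$. Then
$$
|Dv(c+r\theta)|\geq\frac{s}{d\,(1+75nd/r)}\,.
$$
\end{lem}
\begin{proof}
Use coordinates $(z,y)$ centered at $c+r\theta$, with $y$ measured along $-\theta$. The function $\phi=y-3|z|^2/r+3(n-1)y^2/r$ is harmonic. Let
$$
U=\{0<y<r/(15n)\,,\ \ \phi>0\,,\ \ y-2|z|^2/r<d\}\,.
$$
On $\overline U$ we have $|z|^2\le\frac25ry$. Hence $\overline U\subset c+rB$, and $y\le5d<r/(15n)$ on $\overline U$. Therefore, at each point of $\partial U$, either $\phi=0$ or $y-2|z|^2/r=d$.

In the second case $\phi\le d(1+75nd/r)$. Moreover, let $z'$ be the $z$-coordinate of $c'$ and let $y'=y-(c-c')\cdot\theta$. Then $|z-z'|^2/r\le y'\le r$, so the point lies in $c'+rB$, where $v\le-s$.

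By the maximum principle $v\le-s\phi/(d(1+75nd/r))$ in $U$. The claim follows by letting $y\to0$ along $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDensity}]
Write $\rho=\rho_\Omega$, $h=h_\Omega$ and $m=\rho^{k+1}S_j(W)$. In \eqref{upper} let $s\to0$ and then $M\to\infty$. If $\sigma_j(\Omega,E)=0$ we obtain $\mu_\Omega(E)=0$. If $E$ consists of Aleksandrov points and is null for the singular part of $\sigma_j(\Omega,\cdot)$, Lemma \ref{LemSlope} and dominated convergence give $\mu_\Omega(E)\le\int_Em\,d\theta$. It remains to prove that $\mu_\Omega\geq m\,d\theta$.

\emph{Step 1.} Let $s$ run through the sequence $1/l$. We claim that, for almost every $\theta$ with $\rho(\theta)>0$, the points \eqref{contact} satisfy
\begin{equation}\label{little}
|x_s-x_\theta|^2=o(s)\,.
\end{equation}
By Egorov's theorem, $\{\rho>0\}$ is covered, up to a null set, by countably many compact sets $E$ on which $\gamma_s\to1/\rho$ uniformly. In particular $1/\rho$ is continuous on each $E$. Let $\theta\in E$ be an Aleksandrov point and a density point of $E$. The functions
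$$
G_s(\zeta)=\frac{h_{L_s}(\theta+\sqrt s\,\zeta)-h(\theta)-\sqrt s\,x_\theta\cdot\zeta}{s}\,,\qquad\zeta\in\R^n,
$$
are convex. Since $h_{L_s}=h-s\gamma_s$, they converge locally in measure to $\frac12W\zeta\cdot\zeta-1/\rho(\theta)$. By convexity the convergence is locally uniform, so $\partial G_s(0)$ shrinks to $\{0\}$. As $(x_s-x_\theta)/\sqrt s\in\partial G_s(0)$, this proves \eqref{little}.

\emph{Step 2.} Fix such a $\theta$ and $r>0$. Let $\Omega_i\in\Kp$ converge to $\Omega$, and let $\theta_i\to\theta$. The points $c_i=Dh_{\Omega_i}(\theta_i)$ converge to $x_\theta$. The ball $c_i+rB$ lies in $\Omega_i+rB$ and touches its boundary at the point with normal $\theta_i$. Since $\Omega_i+a\subset\Omega_i+rB$ for $|a|\le r$, comparison gives
$$
u_{\Omega_i+rB}\le u_{\Omega_i}(x_s)\le-s+o(1)\quad\text{on }x_s+rB\,,\qquad\text{as }i\to\infty\,.
$$
For small $s$, Lemma \ref{LemBarrier} with $c=c_i$ and $c'=x_s$ yields
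$$
\liminf_{i\to\infty}\rho_{\Omega_i+rB}(\theta_i)\geq\frac{s}{d_s(1+75nd_s/r)}\,,\qquad d_s=s\gamma_s(\theta)+\frac2r|x_s-x_\theta|^2\,.
$$
By \eqref{little} the right-hand side tends to $\rho(\theta)$ as $s\to0$.

The sequence $\theta_i$ was arbitrary. So, for each $0<a<\rho(\theta)$, there is an open neighborhood of $\theta$ on which $\rho_{\Omega_i+rB}\geq a$ for all large $i$. On it $\mu_{\Omega_i+rB}\geq a^{k+1}\sigma_j(\Omega_i,\cdot)$, and in the limit $\mu_{\Omega+rB}\geq a^{k+1}\sigma_j(\Omega,\cdot)$. By differentiation of measures, $\mu_{\Omega+rB}\geq m\,d\theta$ on $\sfe$. Finally let $r\to0$ and use weak continuity.
\end{proof}

\section{Shrinking a convex body by its curvature}

The next lemma does not involve equation \eqref{eq1}. Its use of barycenters is in the spirit of the Ulam floating body \cite{HSW}. The role played by \eqref{invconc} is familiar from \cite{ALL,GM}.

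\begin{lem}\label{LemShrink}
Let $\Omega\in\K$. There are continuous functions $\beta_\eps\geq0$ on $\sfe$, with $-\beta_\eps\in\D(\Omega)$, such that as $\eps=1/l\to0$:
\begin{itemize}
\item[(i)] $\beta_\eps\to S_j(W)^{-1/j}\in(0,+\infty]$ almost everywhere with respect to $d\theta$;
\item[(ii)] $\beta_\eps\to0$ almost everywhere with respect to the singular part of $\sigma_j(\Omega,\cdot)$.
\end{itemize}
\end{lem}
\begin{proof}
For positive semidefinite $n\times n$ matrices put
$$
F(M)=S_j(M)^{1/j}\,,\qquad F_*(C)=\inf_{M>0}F(M)\tr(M^{-1}C)\,.
$$
The function $F_*$ is increasing, $1$-homogeneous and orthogonally invariant. It is therefore lower semicontinuous: if $C_l\to C$ and $\eta>0$, the ordered eigenvalues of $C_l$ are eventually at least $1-\eta$ times those of $C$.

We need two lower bounds for $F_*$. The function $N\mapsto1/F(N^{-1})$ is concave by \eqref{invconc} and is $1$-homogeneous, so it lies below its differential at $W^{-1}$, for any $W>0$. Denoting by $F'$ the gradient of $F$, this means
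\begin{equation}\label{dual1}
F_*(WF'(W)W)\geq F(W)^2\,.
\end{equation}
By continuity \eqref{dual1} holds whenever $W\geq0$ and $F(W)>0$. Next, let $C$ be diagonal and let $I$ be a set of $j$ indices. The principal minors satisfy $\det(M^{-1})_I\geq1/\det M_I\geq1/S_j(M)$. So the arithmetic-geometric mean inequality gives
\begin{equation}\label{dual2}
F_*(C)\geq j\,(\det C_I)^{1/j}\,.
\end{equation}

Let $\mathcal X_\eps$ be the class of random vectors $X$ taking finitely many values, all in $\Omega$ and at mutual distance at most $\eps^{1/4}$, such that $F_*(\Cov X)\geq2\eps$. This class is nonempty for small $\eps$, because $\Omega$ contains a ball. With $h=h_\Omega$, define
$$
h_\eps(\theta)=\sup_{X\in\mathcal X_\eps}\E X\cdot\theta\,,\qquad\beta_\eps=\frac{h-h_\eps}{\eps}\,.
$$
Then $h_\eps$ is a support function and $h_\eps\le h$. Hence $\beta_\eps\geq0$ and $-\beta_\eps\in\D(\Omega)$.

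\emph{Lower bound.} Let $\theta$ be an Aleksandrov point and let $M-W$ be positive definite. Suppose that $X\in\mathcal X_\eps$ and $h(\theta)-\E X\cdot\theta\le\eps/F(M)$. By \eqref{parab2} and the bound on the diameter, all values of $X$ are close to $x_\theta$ when $\eps$ is small. Then \eqref{parab} gives
$$
h(\theta)-\E X\cdot\theta\geq\tfrac12\tr(M^{-1}\Cov X)\geq\frac{\eps}{F(M)}\,.
$$
So this inequality holds for every $X\in\mathcal X_\eps$. Letting $M\to W$, we find $\liminf\beta_\eps(\theta)\geq1/F(W)$.

\emph{Upper bound.} Let $y\notin\Omega$ be a point where the projection $\pi$ is differentiable. Put $Q=D\pi(y)$, $p=y-\pi(y)$ and $\theta=p/|p|$. The function $\frac12\dist(\cdot,\Omega)^2$ has gradient $p$ and Hessian $\mathrm{Id}-Q$ at $y$. Comparing its Taylor expansion with $\frac12|y+\xi-\pi(y+\xi)|^2$, we obtain
$$
p\cdot(\pi(y)-\pi(y+\xi))=\tfrac12Q(\mathrm{Id}-Q)\xi\cdot\xi+o(|\xi|^2)\,.
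$$
Let $\Sigma\geq0$ satisfy $F_*(Q\Sigma Q)>0$, and let $Z$ be a finitely valued random vector with mean zero and covariance $\Sigma$. For $X=\pi(y+\delta Z)$ and $\delta\to0$,
$$
\Cov X=\delta^2\big(Q\Sigma Q+o(1)\big)\,,\qquad h(\theta)-\E X\cdot\theta=\frac{\delta^2}{2|p|}\big(\tr(Q(\mathrm{Id}-Q)\Sigma)+o(1)\big)\,.
$$
Take $\delta^2=2(1+\eta)\eps/F_*(Q\Sigma Q)$ with $\eta>0$. By lower semicontinuity $X\in\mathcal X_\eps$ for small $\eps$. Therefore
\begin{equation}\label{betaupper}
\limsup_{\eps\to0}\beta_\eps(\theta)\le\frac{\tr(Q(\mathrm{Id}-Q)\Sigma)}{|p|\,F_*(Q\Sigma Q)}\,.
\end{equation}

\emph{Proof of} (i). Let $\theta$ be an Aleksandrov point. If $F(W)=0$ the lower bound suffices. Otherwise take $y=x_\theta+\theta$. Since $\pi(y')\in\partial h(y'-\pi(y'))$ for all $y'$, the map $\pi$ is differentiable at $y$, with $Q=W(\mathrm{Id}+W)^{-1}$. Choose $\Sigma=(\mathrm{Id}+W)F'(W)(\mathrm{Id}+W)$. The numerator in \eqref{betaupper} is $\tr(WF'(W))=F(W)$, and the denominator is at least $F(W)^2$ by \eqref{dual1}. Thus $\beta_\eps(\theta)\to1/F(W)$.

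\emph{Proof of} (ii). Let $\omega$ be a Borel set of Lebesgue measure zero on which $\limsup\beta_\eps>0$. We must show that $\sigma_j(\Omega,\omega)=0$. By \eqref{steiner} with $i=0$, at almost every $y\in P(\omega)$ some eigenvalue of $Q$, say $q_1$, equals $1$.

Suppose that $J_j(y)>0$ at such a point. Then there is a set $I$ of $j$ indices, containing $1$, with $q_a>0$ for all $a\in I$. In an eigenbasis of $Q$, take $\Sigma$ diagonal, with entry $N$ at the index $1$, entries $1$ at the other indices of $I$, and $0$ elsewhere. The numerator in \eqref{betaupper} does not depend on $N$, while by \eqref{dual2} the denominator tends to infinity with $N$. Hence $\beta_\eps(p/|p|)\to0$, contrary to the choice of $\omega$. So $J_j=0$ almost everywhere in $P(\omega)$, and \eqref{steiner} gives the claim.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The barycenter condition is necessary by Theorem \ref{ThmMeasure}. Assume that it holds, and let $g=\psi^{-1/(n+1)}$, which is a support function.

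\emph{Step 1: a variational inequality.} The functional $K\mapsto\int h_K\psi\,d\theta$ is translation invariant and is at least $c\diam K$ for some $c>0$. Moreover $T(K)\le C|K|$ for bodies of bounded diameter. By Blaschke's selection theorem, the functional attains its minimum on $\{K\in\K:T(K)=1\}$. By homogeneity, every dilate of a minimizer minimizes
$$
\log\int h_K\psi\,d\theta-\frac1{n+2}\log T(K)
$$
over $\K$. We choose the dilate $\Omega$ such that
\begin{equation}\label{normal}
\int h_\Omega\,\psi\,d\theta=k(n+2)\,T(\Omega)=\int h_\Omega\,d\mu_\Omega\,,
\end{equation}
and we translate it so that $h_\Omega>0$. By minimality and \eqref{direction},
\begin{equation}\label{varineq}
\int\varphi\,d\mu_\Omega\le\int\varphi\,\psi\,d\theta\qquad\text{for every }\varphi\in\D(\Omega)\,.
\end{equation}

\emph{Step 2: the test function.} By Theorem \ref{ThmDensity} we can write $\mu_\Omega=m\,d\theta+\mu'$. Here $m=\rho_\Omega^{\,k+1}S_j(W)$, and $\mu'$ is absolutely continuous with respect to the singular part of $\sigma_j(\Omega,\cdot)$. Put
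$$
\beta=S_j(W)^{-1/j}\,,\qquad\gamma=\frac1{\rho_\Omega}\,,\qquad a=\frac j{n+1}\,,\qquad b=\frac{k+1}{n+1}\,.
$$
The functions $\beta$ and $\gamma$ take values in $(0,+\infty]$ almost everywhere, and $a+b=1$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
\inf_{\lambda>0}\big(a\lambda^{-b}\beta+b\lambda^{a}\gamma\big)=\beta^a\gamma^b=m^{-\frac1{n+1}}\,.
\end{equation}
Fix $\lambda>0$. The cone $\D(\Omega)$ contains $g$, $-\beta_\eps$, $-\gamma_s$ and $0$, and it is closed under maxima. So it contains
$$
\varphi=\big(g-a\lambda^{-b}\beta_\eps-b\lambda^a\gamma_s\big)_+\,,
$$
and $0\le\varphi\le g$. Insert $\varphi$ in \eqref{varineq}. Let first $\eps\to0$, using Lemma \ref{LemShrink}, and then $s\to0$, using Lemma \ref{LemSlope}. Dominated convergence gives
\begin{equation}\label{key}
\int\big(g-a\lambda^{-b}\beta-b\lambda^a\gamma\big)_+(m-\psi)\,d\theta+\limsup_{s\to0}\int\big(g-b\lambda^a\gamma_s\big)_+\,d\mu'\le0\,.
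\end{equation}
Wherever the first factor in the first integral is positive, \eqref{amgm} shows that $m^{-1/(n+1)}<g$, that is, $m>\psi$. Hence both terms in \eqref{key} are nonnegative, and so both vanish.

\emph{Step 3: conclusion.} The vanishing of the first term means that $a\lambda^{-b}\beta+b\lambda^a\gamma\geq g$ almost everywhere. Taking the infimum over rational $\lambda$, we obtain $m\le\psi$ almost everywhere.

Let $N=\min g/(2b\lambda^a)$. The integrand of the second term is at least $\frac12\min g$ on $\{\gamma_s\le N\}$, so $\mu'(\{\gamma_s\le N\})\to0$ as $s\to0$. By \eqref{tight},
$$
\mu'(\sfe)\le N^{-k-1}\sigma_j(\Omega,\sfe)\,.
$$
Letting $\lambda\to0$ we find $\mu'=0$.

We have proved that $\mu_\Omega\le\psi\,d\theta$. By \eqref{normal} these two measures give the same integral to the positive function $h_\Omega$, so they coincide. The last assertion of the theorem follows from Theorem \ref{ThmDensity}.
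\end{proof}

\section{Proofs of Theorems \ref{ThmObstruction} and \ref{ThmUnique}}

\begin{proof}[Proof of Theorem \ref{ThmObstruction}]
Suppose that $\mu_{\Omega_i}$ converges weakly to a measure $\mu$ satisfying Minkowski's conditions. We may assume $0\in\Omega_i$. Let $D_i$ and $w_i$ be the diameter and the minimal width of $\Omega_i$.

For large $i$, the integrals $\int(e\cdot\theta)_+\,d\mu_{\Omega_i}$ are bounded below by a positive constant, uniformly in $e\in\sfe$. Hence \eqref{pohozaev} gives $T(\Omega_i)\geq cD_i$. The total masses are bounded, so \eqref{width} gives $T(\Omega_i)\le Cw_i$. The inradius of a convex body is comparable with its minimal width, so monotonicity and homogeneity give
$$
c\,w_i^{n+2}\le T(\Omega_i)\le C\,D_i^{n+2}\,.
$$
These inequalities imply $c\le w_i\le D_i\le C$. A subsequence of $\Omega_i$ therefore converges to some $\Omega\in\K$, and $\mu=\mu_\Omega$ by Theorem \ref{ThmMeasure}. This proves closedness.

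Since $j\le n-2$, the measure $\sigma_j(\Omega,\cdot)$ has no atoms. By Theorem \ref{ThmDensity}, neither has $\mu_\Omega$. But any $\mu$ satisfying Minkowski's conditions is the limit of the measures $\mu+\eps(\delta_e+\delta_{-e})$. So the set of $k$-torsional measures has empty interior.

Finally, approximate $\sum_{a=1}^n(\delta_{e_a}+\delta_{-e_a})$ weakly by smooth, even, positive densities. By closedness, only finitely many of them are $k$-torsional measures. Since $\mu_{\lambda\Omega}=\lambda^{n+1}\mu_\Omega$, no multiple of the others is one.
\end{proof}

For the rest of this section $k=2$. We use two known facts.
\begin{itemize}
\item[(a)] If $\Omega\in\Kp$, then $\sqrt{-u_\Omega}$ is concave in $\Omega$. See \cite{MX} or \cite[Theorem 1.2]{S} for $n=3$, and \cite[Theorem 1.3]{LMQS} for $n\geq4$.
\item[(b)] If $p\neq0$ and $P=|p|^2\,\mathrm{Id}-p\otimes p$, then $\tr(PN^{-1})/S_2(N^{-1})$ and $1/\tr(PN^{-1})$ are concave functions of $N>0$. See \cite[Propositions 3.2 and 3.3]{LMQS}; the case $n=3$ is in \cite{LMX}.
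\end{itemize}
The following lemma is \cite[Theorem 5.1]{S} for smooth bodies in $\R^3$, and (a) and (b) allow the same argument in all dimensions. I give the details because we need the equality case for nonsmooth bodies.

\begin{lem}\label{LemBM}
Let $\Omega_0,\Omega_1\in\K$, $0<t<1$, $\Omega_t=(1-t)\Omega_0+t\Omega_1$, and $w_i=\sqrt{-u_{\Omega_i}}$ for $i=0,1,t$. Then
\begin{equation}\label{pointwise}
w_t((1-t)x_0+tx_1)\geq(1-t)w_0(x_0)+t\,w_1(x_1)\qquad\text{for }x_0\in\Omega_0\,,\ x_1\in\Omega_1\,.
\end{equation}
Consequently $T(\Omega_t)\geq T(\Omega_0)^{1-t}T(\Omega_1)^t$, and equality implies that $\Omega_0$ and $\Omega_1$ are homothetic.
\end{lem}
\begin{proof}
By approximation it suffices to prove \eqref{pointwise} for bodies in $\Kp$. The matrices $A_i=-D^2w_i$ are positive semidefinite by (a). The equation says that $w_iA_i-Dw_i\otimes Dw_i$ lies in $\Gamma_2$ and has $S_2$ equal to $1/4$. For fixed $p$ and $c>0$, the set
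$$
\{(w,N):\ w>0\,,\ N>0\,,\ S_2(wN^{-1}-p\otimes p)\le c\}
$$
is convex. For $p=0$ this follows from \eqref{invconc}. For $p\neq0$ it follows from (b), since the defining inequality reads
$$
w^2\,\frac{S_2(N^{-1})}{\tr(PN^{-1})}-w\le\frac{c}{\tr(PN^{-1})}\,.
$$

Suppose that the right-hand side of \eqref{pointwise} minus the left-hand side has a positive maximum at $(x_0,x_1)$. Then $x_t=(1-t)x_0+tx_1$ is interior to $\Omega_t$, for otherwise both sides would vanish. Since $w_0$ and $w_1$ have infinite slope at the boundary, $x_0$ and $x_1$ are interior too. The three gradients $Dw_i(x_i)$ have a common value $p$. Put
$$
N=(1-t)(A_0+\eps\,\mathrm{Id})^{-1}+t(A_1+\eps\,\mathrm{Id})^{-1}\,,\qquad w=(1-t)w_0+tw_1>w_t\,,
$$
all functions being evaluated at the respective points $x_i$. The second order condition at the maximum gives $A_t\le N^{-1}$. Hence
$$
S_2(wA_t-p\otimes p)\le S_2(wN^{-1}-p\otimes p)\le\tfrac14+O(\eps)\,.
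$$
The left-hand side does not depend on $\eps$. It exceeds $1/4$, because $w>w_t$ and $A_t$ is positive semidefinite and nonzero. This contradiction proves \eqref{pointwise}.

It follows that $|u_{\Omega_t}|((1-t)x_0+tx_1)\geq|u_{\Omega_0}(x_0)|^{1-t}|u_{\Omega_1}(x_1)|^t$ for all $x_0,x_1\in\R^n$. The Pr\'ekopa--Leindler inequality gives the inequality for $T$. In the case of equality, Dubuc's theorem \cite{Dubuc} shows that $|u_{\Omega_1}|$ is a multiple of $|u_{\Omega_0}|$ composed with a homothety, so their supports are homothetic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUnique}]
Let $\mu_{\Omega_0}=\mu_{\Omega_1}=\mu$, and put $c=(T(\Omega_0)/T(\Omega_1))^{1/(n+2)}$ and $K_t=(1-t)\Omega_0+tc\,\Omega_1$. By Lemma \ref{LemBM} the function $\log T(K_t)$ is concave, and it has the same value at $0$ and at $1$. By \eqref{direction} and \eqref{pohozaev},
$$
0\le\frac d{dt}T(K_t)\Big|_{t=0^+}=\frac12\int(c\,h_{\Omega_1}-h_{\Omega_0})\,d\mu=(n+2)\big(c\,T(\Omega_1)-T(\Omega_0)\big)\,.
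$$
This gives $T(\Omega_1)\geq T(\Omega_0)$, and by symmetry the two values are equal. Then $c=1$ and the derivative vanishes, so $T(K_t)$ is constant. By Lemma \ref{LemBM} the bodies are homothetic, and since $T(\Omega_0)=T(\Omega_1)$ they are translates.
\end{proof}

\section{A final remark and open problems}

\subsection{The Christoffel--Minkowski problem}
Lemma \ref{LemShrink} by itself gives a variational solution of the Christoffel--Minkowski problem, in the sense of measures, under the condition of Guan and Ma. The existence result is known \cite{GM,BIS}, but the question of a variational approach is raised in \cite[Section 5.3]{HYZ}.

Let $\psi>0$ have barycenter at the origin, and let $\psi^{-1/j}$ be a support function. Minimize $\int h_K\psi\,d\theta$ among compact convex sets with given $(j+1)$-th intrinsic volume. A minimizer has dimension at least $j+1$, which is enough for the proof of Lemma \ref{LemShrink}. After a dilation it satisfies \eqref{varineq} with $\sigma_j$ in place of $\mu_\Omega$. Testing with $(\psi^{-1/j}-\beta_\eps)_+$ gives $\sigma_j\le\psi\,d\theta$, and equality follows as in Section 6.

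\subsection{Open problems}
The first question is regularity. When $\psi$ is smooth and $\psi^{-1/(n+1)}$ is the support function of a body in $\Kp$, I expect the solution found in Section 6 to belong to $\Kp$. This seems to require a constant rank theorem at the free boundary.

The second is uniqueness for $3\le k\le n-1$. By the argument of Section 7, it would follow from a Brunn--Minkowski inequality for $\tau_k$ with its equality case. That inequality is not settled here and, to my knowledge, remains open.

Finally, \cite{S} also poses the Minkowski problem for the Hessian eigenvalue. The estimates of Section 4 use little about the right-hand side of the equation. However, the monotonicity \eqref{monotone} and the comparison in Step 2 of that section rely on the comparison principle, and they would need a substitute for eigenfunctions.

\end{document}
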